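\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:} }
\newcommand{\done}{\ $\blacksquare$\par\medskip}

\begin{document}
\title{The Invariant Measures of Bohr Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what Bohr chaos implies about invariant measures. For every Bohr chaotic system there is $h_*>0$ such that each ergodic system of entropy less than $h_*$ is a factor of one of its ergodic measures, and we identify the best $h_*$. There is no further restriction: a system with this property lies in a Bohr chaotic system that has no other invariant measures. If it is invertible, aperiodic and zero-dimensional, it even has the same invariant measures as a minimal Bohr chaotic system. Bohr chaos itself, however, is not determined by the invariant measures. Our examples answer four questions of Tal in the negative.
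\end{abstract}

\section{Introduction and Main Results}

Let $(X,T)$ be a topological dynamical system, that is, a continuous map of a compact metric space. A real sequence $(a_n)_{n\ge0}$ is \emph{orthogonal} to $(X,T)$ if $\frac1N\sum_{n<N}a_nf(T^nx)\to0$ for all $f\in C(X)$ and $x\in X$, and otherwise it \emph{correlates} with it. The sequence is \emph{non-trivial} if $\limsup\frac1N\sum_{n<N}|a_n|>0$. Following \cite{FFRS,FSV}, the system is \emph{Bohr chaotic} if every non-trivial bounded sequence correlates with it.

Many sufficient conditions are known: horseshoes \cite{FFRS}, specification \cite{Tal}, semi-horseshoes \cite{HLT} and forms of shadowing \cite{HLT,Kaw}. Less is known about necessary conditions. A Bohr chaotic system has positive entropy and is not uniquely ergodic \cite{FFRS}. Tal \cite{Tal} proved that no non-trivial ergodic system is disjoint from all of its invariant measures. He deduced that every point of the circle is an eigenvalue of one of its ergodic measures, so that there is a continuum of these measures. He also constructed a minimal Bohr chaotic system. We replace both the obstruction and the example by characterizations.

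Measure preserving systems are taken to be invertible and defined on standard probability spaces. If $T$ is not invertible, $(X,T,\mu)$ stands for its natural extension. We say that $(X,T)$ \emph{realizes} an ergodic system $Y$ if $Y$ is a factor of $(X,T,\mu)$ for some ergodic $\mu$. Put
\[
h_*(X,T)=\inf_Y\ \sup\{h(\mu):\ \mu\text{ is ergodic and }Y\text{ is a factor of }(X,T,\mu)\},
\]
where $Y$ ranges over the ergodic systems of zero entropy and $\sup\emptyset=0$. Our main result (Theorem 3.4) contains the following statement.

\begin{quote}
\emph{A Bohr chaotic system has $h_*>0$, and it realizes every ergodic system of entropy less than $h_*$.}
\end{quote}

The bound $h_*$ is optimal. So is the conclusion as a whole, since any system with $h_*>0$ can be enlarged to a Bohr chaotic one without adding invariant measures. The theorem also gives a dichotomy for arbitrary topological systems. Either all ergodic systems of small entropy are realized, or a generic stationary process is disjoint from all the invariant measures at once. (For a single measure, generic disjointness is a theorem of del Junco \cite{dJ}.)

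The main difficulty is to realize systems of positive entropy that are not products of a Bernoulli shift and a system of zero entropy, such as non-Bernoulli K-systems. In Section 2 we use Austin's weak Pinsker theorem \cite{Aus} to encode any ergodic system of finite entropy in a binary process from which it can be recovered after arbitrary noise of small density (Theorem 2.6). Section 3 deduces the main result.

We say that two systems \emph{have the same invariant measures} if there is an equivariant Borel bijection between invariant Borel subsets that have full measure for all their invariant measures. In Section 4 we prove that an aperiodic zero-dimensional homeomorphism has the same invariant measures as some minimal Bohr chaotic system if and only if $h_*>0$ (Theorem 4.2).

Four questions are raised in \cite{Tal}. Does universality imply Bohr chaos? Is the joining condition of \cite[Theorem 2.2]{Tal} sufficient for it? Is it enough to test sequences that are generic for ergodic measures? Is the notion unchanged if unbounded sequences are allowed? In Section 5 we show that all four answers are negative, even for systems with the same invariant measures as a full shift (Theorem 5.4).

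\section{A Factor Theorem Which Tolerates Noise}

A \emph{process} is a stationary two-sided process with finitely many values. For a process $z$ and an invariant $\sigma$-algebra $\cU$ we write $h(z|\cU)=H(z_0|z_{<0},\cU)$, and we identify a process with the $\sigma$-algebra it generates. We use freely that
\[
h(z|v)=h(z,v)-h(v),\qquad h(z|v,v')\ge h(z|v)-h(v'),
\]
and that on a fixed alphabet entropy is upper semicontinuous in the weak topology. For $0\le t\le1$, $H(t)$ is the entropy of $(t,1-t)$.

\subsection{Recovering a System from its Small Factors}

The first two lemmas are standard tools of the Ornstein--Thouvenot theory (cf.\ \cite{Th}, and \cite{Mar} for the use of Pinsker's inequality). We prove the forms that we need.

\head{Lemma 2.1} Let $b$ be a process, $\cU$ an invariant $\sigma$-algebra and $p$ a distribution on the alphabet of $b$. On an extension of the system there is an i.i.d.\ process $b'$ with marginal $p$, independent of $\cU$, such that
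\[
\Pp(b'_0\ne b_0)\le \sqrt{\tfrac12\bigl(H(b_0)-h(b|\cU)\bigr)}+d_{TV}(\mathrm{law}(b_0),p).
\]

\head{Proof} Let $\kappa_n$ be the law of $b_n$ given $(b_{<n},\cU)$, and adjoin independent uniform variables $\theta_n$. Using an optimal coupling of $\kappa_n$ and $p$, define $b'_n$ as a fixed function of $(\kappa_n,b_n,\theta_n)$. Given $(b_{<n},\theta_{<n},\cU)$ it has law $p$, so $b'$ is i.i.d.\ and independent of $\cU$. Moreover $\Pp(b_0'\ne b_0)=\E\,d_{TV}(\kappa_0,p)$, and the bound follows from the inequalities of Pinsker and Jensen.\done

\head{Lemma 2.2} Let $r,z$ be jointly ergodic processes with $h(z)<h(r)$, and let $\delta>0$. There are factors $z^*$ of $r$ with $h(z^*)>h(z)-\delta$ for which the law of $(r,z^*)$ is arbitrarily close to that of $(r,z)$ in the weak topology.

\head{Proof} Let $R=r_{[0,L)}$ and $Z=z_{[0,L)}$, and write $p(\cdot)$ for the probability of a word. For each value $\rho$ of $R$, choose a word $F(\rho)$ at random with the law of $Z$ given $R=\rho$. These choices are independent of one another and of $R$. Then $(R,F(R))$ has the law of $(R,Z)$. Put $p_F(\zeta)=\sum_{F(\rho)=\zeta}p(\rho)$. We have
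\[
\E\bigl(p_F(F(R))\mid R=\rho,\ F(\rho)=\zeta\bigr)\le p(\rho)+p(\zeta).
\]
By the Shannon--McMillan theorem and Markov's inequality, $p_F(F(R))\le e^{-L(h(z)-\delta/2)}$ with probability tending to $1$ as $L\to\infty$. By the ergodic theorem, the empirical block frequencies of $(R,F(R))$ converge in probability to those of $(r,z)$. We can therefore fix maps $F=F_L$ for which both statements remain true. For these maps
\[
H(R|F(R))=H(R)-H(F(R))\le L\bigl(h(r)-h(z)+\delta/2+o(1)\bigr).
\]

In the system generated by $r$, take a Rokhlin tower of height $L$ and measure at least $1-1/L$ whose base is independent of $R$. Let $z^*$ spell $F(R)$ up the tower and be constant off it. Then the law of $(r,z^*)$ tends to that of $(r,z)$. To recover $r$ from $z^*$ it suffices to know the visits to the base, the value of $R$ at these visits, and $r_0$ off the tower. Hence
\[
h(r)\le h(z^*)+H(1/L)+\tfrac1LH(R|F(R))+O(1/L),
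\]
so $h(z^*)\ge h(z)-\delta/2-o(1)$.\done

Austin's theorem \cite{Aus} states that, for every $\delta>0$, an ergodic system is isomorphic to the product of a Bernoulli shift (possibly trivial) and a system of entropy less than $\delta$. Let $(Y,\cY,\nu)$ be ergodic of finite entropy, with a generating process $y$. Applying the theorem repeatedly, we obtain factors $\cY_1\supseteq\cY_2\supseteq\cdots$ whose entropies tend to $0$ as fast as we wish, and i.i.d.\ processes $b^l$ such that $b^l$ is independent of $\cY_l$ and $\cY=\cY_l\vee b^l$. Choose $\cY_l$-measurable processes $w^l$, integers $m_l\ge1$ and functions $\phi_l$ with
\begin{equation}\label{phi}
\nu\bigl(y_0\ne\phi_l(w^l_0,b^l_{[-m_l,m_l]})\bigr)\le1/l.
\end{equation}
The next lemma says that approximate knowledge of the $w^l$ is enough to produce an exact copy of $Y$. No rate of convergence is required of the error probabilities.

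\head{Lemma 2.3} Let $\lambda$ be an ergodic joining of $Y$ and a system $(X,\cX,\mu)$ with $h(X)>h(Y)$. Suppose that for each large $l$ there are an $\cX$-measurable process $\tilde w^l$, on the alphabet of $w^l$, and an $\cX\vee\cY_l$-measurable $\{0,1\}$-valued process $g^l$ such that
\[
\tilde w^l_0=w^l_0\ \text{ whenever }g^l_0=1,\qquad \lambda(g^l_0=0)\to0,\qquad m_l^2\,h(g^l)\to0.
\]
Then $Y$ is a factor of $X$.

\head{Proof} Call an ergodic joining of $X$ and $Y$ \emph{admissible} if it agrees with $\lambda$ on $\cX\vee\cY_l$ for some $l$, and hence for all larger $l$.

\emph{Claim.} Let $\lambda'$ be admissible, let $\psi$ be $\cX$-measurable with $\lambda'(\psi\ne y_0)<\eta$, and let $\eta'>0$. Then there are an admissible $\lambda''$ and an $\cX$-measurable $\psi'$ with $\mu(\psi\ne\psi')<\eta$ and $\lambda''(\psi'\ne y_0)<\eta'$.

Starting from $\lambda'=\lambda$ and $\eta=2$, the claim gives joinings $\lambda_t$ and functions $\psi_t$ with $\lambda_t(\psi_t\ne y_0)<2^{-t}$ and $\mu(\psi_t\ne\psi_{t+1})<2^{-t}$. The $\psi_t$ converge almost everywhere, and the limit generates a process with the law of $y$. So it suffices to prove the claim.

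The numbers $\eps_l=1/l+\lambda(g_0^l=0)+(2m_l+1)\sqrt{h(g^l)}$ tend to $0$. Fix $l$ so large that $\lambda'=\lambda$ on $\cX\vee\cY_l$ and
\[
\lambda'(\psi\ne y_0)+\eps_l<\eta,\qquad 2\eps_l<\eta',\qquad h(Y)+h(g^l)<h(X).
\]
We drop the index $l$ from $b,w,\tilde w,g,m,\phi$, and let $p$ be the law of $b_0$.

\emph{Step 1: copying $b$ into $X$.} Work under $\lambda'$. Let $v_n=w_n=\tilde w_n$ if $g_n=1$, and let $v_n$ be a new symbol $*$ otherwise. Since $b$ is independent of $w$,
\[
h(b|v)\ge h(b|w,g)\ge H(p)-h(g).
\]
Also $h(b,v)\le h(Y)+h(g)<h(X)$. Choose a process $r$ on $X$ with $h(r)>h(b,v)$ such that $r_0$ determines $\psi$ and $\tilde w_0$. Lemma 2.2 gives an $\cX$-measurable approximate copy $(b^*,v^*)$ of $(b,v)$. Below, $o(1)$ denotes errors that are as small as we wish when the copy is good enough. Put
\[
\psi'=\phi(\tilde w_0,b^*_{[-m,m]}),\qquad g^*_n=1_{\{v^*_n=\tilde w_n\}}.
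\]
By \eqref{phi}, $\lambda'(\psi\ne\phi(\tilde w_0,b_{[-m,m]}))<\eta$. Hence $\mu(\psi\ne\psi')<\eta$ for a good enough copy. The laws of $b^*,v^*,g^*$ are close to those of $b,v,g$, and $h(b^*,v^*)\ge h(b,v)-o(1)$. By semicontinuity,
\[
h(g^*)\le h(g)+o(1),\qquad h(b^*|v^*)\ge H(p)-h(g)-o(1).
\]

\emph{Step 2: making the copy independent.} Now work in $(\cX\vee\cY_l,\lambda)$. Let $u_n=v^*_n$ if $g_n=g_n^*=1$, and $u_n=*$ otherwise. Then $u_n=\tilde w_n=w_n$ whenever $u_n\ne*$, and $\lambda(u_0=*)\le2\lambda(g_0=0)+o(1)$. Choose $l'\ge l$ with $h(\cY_{l'})=o(1)$, and put $\cU=u\vee\cY_{l'}$. As $u$ is a function of $(v^*,g,g^*)$,
\[
h(b^*|\cU)\ge h(b^*|v^*)-h(g)-h(g^*)-h(\cY_{l'})\ge H(p)-3h(g)-o(1).
\]
By Lemma 2.1, an extension of our system carries a process $b'$ that has the law of $b$, is independent of $\cU$, and satisfies $\Pp(b_0'\ne b_0^*)\le2\sqrt{h(g)}+o(1)$.

\emph{Step 3: resampling $\cY_l$.} Form the relatively independent joining over $\cU$ of this extension with a second copy of $\cU\vee\cY_l$. Denote the second copies of $\cY_l$ and $w$ by $\cY_l'$ and $w'$. The process $b'$ is independent of $\cU$, and conditionally independent of $\cY_l'$ given $\cU$. So it is independent of $\cY_l'$, and $\cY_l'\vee b'$ is a copy of $Y$. Let $y'$ be its generating process.

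Since $\cY_{l'}\subseteq\cU$, the resulting joining of $X$ and $Y$ agrees with $\lambda$ on $\cX\vee\cY_{l'}$. Since $u$ is $\cU$-measurable, $w_0'=u_0=\tilde w_0$ whenever $u_0\ne*$. Therefore
\[
\Pp(y_0'\ne\psi')\le 1/l+\lambda(u_0=*)+(2m+1)\Pp(b_0'\ne b_0^*)\le2\eps_l+o(1)<\eta'.
\]
Almost every ergodic component of this joining is admissible, because $\lambda$ and $\nu$ are ergodic. One of them is the required $\lambda''$.\done

\subsection{A Code with Infinitely Many Levels}

We concatenate Reed--Solomon codes infinitely many times (concatenation of codes is due to Forney \cite{For}). Put
\[
q_l=2^{l+3},\qquad n_0=16,\qquad n_{l+1}=q_ln_l,\qquad A_l=\mathbb F_{q_l}^2.
\]
We define \emph{$l$-blocks}. They are words of length $n_l$ over $\{\pm1\}$, each with a \emph{label} in $A_l$ and, if $l\ge1$, a \emph{bit} in $\{\pm1\}$.

The $0$-blocks are the $64$ words
\[
(1,1,-1,s_1,-1,s_2,\dots,-1,s_6,-1,-1),\qquad s_i=\pm1,
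\]
labelled bijectively by $A_0$. Since $2|A_{l+1}|\le q_l^3$, we can assign distinct polynomials $P_{\alpha,s}$ of degree at most $2$ over $\mathbb F_{q_l}$ to the pairs $(\alpha,s)\in A_{l+1}\times\{\pm1\}$. Enumerate $\mathbb F_{q_l}$ as $t_1,\dots,t_{q_l}$. An $(l+1)$-block with label $\alpha$ and bit $s$ is a concatenation of $q_l$ $l$-blocks, the $i$-th of which has label $(t_i,P_{\alpha,s}(t_i))$. The bits of these $l$-blocks are arbitrary.

\head{Lemma 2.4} Let $B$ be an $l$-block, and $B'$ a subword of length $n_l$ of a concatenation of $l$-blocks. Then $B$ and $B'$ differ in at least $n_l/32$ places, unless $B'$ occupies the position of one of the concatenated blocks and this block has the label and bit of $B$.

\head{Proof} We prove the bound $d_ln_l$, where $d_l=\frac1{16}\prod_{j<l}(1-2/q_j)>\frac1{32}$. It holds for $l=0$, since two consecutive $1$'s occur only at the start of a $0$-block.

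For the inductive step, cut an $(l+1)$-block $B$ into its $q_l$ $l$-blocks. If the offset of $B'$ is not a multiple of $n_l$, none of them is aligned with an $l$-block of the concatenation. If it is a multiple of $n_l$ but not of $n_{l+1}$, each faces an $l$-block whose label has a different first coordinate. If $B'$ is aligned but has another label or bit, the two polynomials agree at no more than two points. In each case the inductive hypothesis gives at least $(q_l-2)d_ln_l=d_{l+1}n_{l+1}$ differences.\done

For $l\ge1$ and a word $W$ of length $n_l$, put $\Delta_l(W)=s$ if $W$ differs in at most $n_l/128$ places from an $l$-block with bit $s$. Put $\Delta_l(W)=0$ if there is no such block. This is well defined by Lemma 2.4.

A \emph{message} is a jointly ergodic sequence of $\{-1,0,1\}$-valued processes $\sigma^l$, $l\ge1$, such that the support of $\sigma^l$ is a coset of $n_l\Z$ containing the support of $\sigma^{l+1}$. The intervals $[n,n+n_l)$ with $\sigma^l_n\ne0$ are the \emph{$l$-intervals}. An \emph{encoding} of the message is a $\pm1$-valued process $e$, jointly ergodic with it, which on each $l$-interval $[n,n+n_l)$ spells an $l$-block with bit $\sigma_n^l$.

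\head{Lemma 2.5} Every message has an encoding $e$. It determines the message, and it has zero entropy if the message has. Let $e'$ be a $\pm1$-valued process jointly stationary with $e$. Put $\eps=\Pp(e_0\ne e_0')$ and $\tilde\sigma_n^l=\Delta_l(e'_{[n,n+n_l)})$. Then
\[
n_l\,\E|\tilde\sigma_0^l-\sigma_0^l|\le C_0\eps,\qquad C_0=129\cdot256.
\]
If $(e,e')$ is ergodic and $\eps<1/256$, the left side tends to $0$ as $l\to\infty$.

\head{Proof} Give all $L$-intervals the same label. Together with the bits, this determines an $L$-block on each of them. Take a weak limit of the resulting joint laws as $L\to\infty$, and then an ergodic component. This is an encoding. Any encoding is determined by the message and the labels of its $L$-blocks, so its entropy exceeds that of the message by at most $\log|A_L|/n_L$, which tends to $0$.

Call an $l$-interval $[n,n+n_l)$ \emph{bad} if $e$ and $e'$ differ in more than $n_l/128$ places of $[n,n+2n_l)$. By Lemma 2.4, $\tilde\sigma^l=\sigma^l$ on every $l$-interval that is not bad. Taking $e'=e$ shows that $e$ determines the message.

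Two places where $\tilde\sigma^l\ne0$ are always more than $n_l/128$ apart. Otherwise the first of the two corresponding blocks would be within $3n_l/128$ of a misaligned subword of two copies of the second, contrary to Lemma 2.4. So $\sum|\tilde\sigma^l_n-\sigma^l_n|\le129$ on every $l$-interval, and
\[
n_l\,\E|\tilde\sigma_0^l-\sigma_0^l|\le129\,\Pp(\text{the $l$-interval containing $0$ is bad}).
\]
This probability is at most $256\eps$ by Markov's inequality. In the ergodic case, the frequency of differences on long intervals containing $0$ tends to $\eps$ almost surely. So the probability tends to $0$ if $\eps<1/256$.\done

\head{Theorem 2.6} There are absolute constants $\eps_0,h_0>0$ such that every ergodic system $Y$ of finite entropy admits an ergodic $\pm1$-valued process $e$ with the following property. Suppose that a system $(X,\cX,\mu)$ has an ergodic joining with $e$ in which $e_0$ differs from an $\cX$-measurable function with probability at most $\eps_0$. Then $h(X)\ge h_0$, and if $h(X)>h(Y)$ then $Y$ is a factor of $X$.

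\head{Proof} Replace $Y$ by an ergodic joining with the dyadic odometer, which does not change its entropy. For each power of two $N$, the odometer determines a coset of $N\Z$, which we call the $N$-grid. Choose $\cY_l,w^l,m_l$ as in \eqref{phi}, with $h(\cY_l)<1/(20n_l)$. Eigenfunctions are $\cY_l$-measurable, since $b^l$ is weakly mixing. Hence so are the grids.

Let $N_l\ge lm_l^2$ be a large power of two, and put $M_l=N_l/n_l$. Apply the Shannon--McMillan theorem to $w^l_{[-N_l,N_l]}$ and pass to subwords. This gives a set of at most $e^{M_l/8}$ words which contains, with probability at least $1-1/l$, the $w^l$-name of the $N_l$-grid interval around $0$. A maximal subset of $\{\pm1\}^{M_l}$ with mutual Hamming distances greater than $M_l/4$ has at least $e^{M_l/8}$ elements, by Hoeffding's bound on the size of a ball. Assign distinct codewords from this subset to the words of our set, and an arbitrary codeword to every other word.

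Let $\sigma^l$ be supported on the $n_l$-grid. For $l\ge2$, let its $M_l$ bits in each $N_l$-grid interval spell the codeword of the $w^l$-name of that interval. Let the bits of $\sigma^1$ be independent fair signs, independent of $Y$. Take $e$ to be an encoding of this message. Then $h(e)\ge2h_0$, where $h_0=\log2/(2n_1)$. Fix $0<\eps_0<1/256$ with $H(\eps_0)\le h_0$.

Let $X$ be as in the statement, and let $e'$ be an $\cX$-measurable $\pm1$-valued process with $\Pp(e_0\ne e_0')\le\eps_0$. Then $h(X)\ge h(e)-H(\eps_0)\ge h_0$. Using relatively independent joinings and ergodic components, we may regard $X$, $e$ and $Y$ as factors of one ergodic system. By Lemma 2.5,
\[
\delta_l:=n_l\,\E|\tilde\sigma_0^l-\sigma_0^l|\to0.
\]
In particular, the $n_l$-grid can be read from $e'$ with error probability at most $\delta_l$. It determines all finer grids, so every grid is $\cX$-measurable.

On each $N_l$-grid interval, decode the values of $\tilde\sigma^l$ on the $n_l$-grid to a nearest codeword. This defines an $\cX$-measurable process $\tilde w^l$. Let $g^l_n=1$ if $\tilde w^l=w^l$ on the whole $N_l$-grid interval containing $n$, and $g_n^l=0$ otherwise. Decoding succeeds if the name lies in our set and at most $M_l/8$ bits are wrong. Hence $\Pp(g_0^l=0)\le1/l+8\delta_l$. As $g^l$ is constant on grid intervals, $h(g^l)\le\log2/N_l$. If $h(X)>h(Y)$, Lemma 2.3 now applies.\done

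\section{Bohr Chaos and the Factors of Invariant Measures}

In the three lemmas of this section $T$ is a homeomorphism. The norm is the supremum norm, and $S$ denotes the shift. The first half of the next proof is James' blocking argument for $\ell^1$ \cite{Jam}.

\head{Lemma 3.1} At least one of the following holds.
\begin{itemize}
\item[(a)] For every $\eps>0$ there are $k\ge1$ and $f\in C(X)$ such that every ergodic $\pm1$-valued process $e$ has an ergodic joining with some $(X,T^k,\mu_0)$ in which $\E|f-e_0|\le\eps$.
\item[(b)] A residual set of invariant measures on $\{\pm1\}^\Z$ consists of measures disjoint from every $T$-invariant measure.
\end{itemize}

\head{Proof} Let $\rho(f,k)$ be the infimum of $\frac1N\|\sum_{j<N}s_j\,f\circ T^{kj}\|$ over all $N$ and $s\in\{\pm1\}^N$.

Suppose that $\rho(f,k)>0$ for some $f$ and $k$. Choose $s$ almost attaining the infimum, let $F$ be the corresponding sum divided by its norm, and put $K=kN$. Then $\|F\|=1$ and $\rho(F,K)\ge1-\eps/2$. Given $t\in\{\pm1\}^M$, apply this to the word $(t,-t)$. It shows that $\sum_{j<M}t_jF\circ T^{Kj}$ takes two values differing by at least $(2-\eps)M$, so its maximum is at least $(1-\eps)M$. Let $t$ run over the initial words of a generic point for $e$, and take a limit of the empirical measures along maximizing orbits. We obtain a joining with $\E|F-e_0|=1-\E(e_0F)\le\eps$. Passing to an ergodic component gives (a).

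Now suppose that $\rho$ vanishes identically. Fix $k$ and $\Phi_0,\dots,\Phi_{q-1}\in C(X)$. Call $\Psi\in C(X)$ \emph{attainable} if
\[
\frac1N\Bigl\|\sum_{j<N}(\Phi_{r_j}-\Psi)\circ T^{kj}\Bigr\|
\]
can be made arbitrarily small by the choice of a word $r_0\dots r_{N-1}$. The attainable functions form a closed set containing each $\Phi_r$. This set is also midpoint convex. Indeed, let $r,r'$ be good words for $\Psi,\Psi'$. By repeating them we may assume that they have the same length $N$. Put $G=\sum_{j<N}(\Psi-\Psi')\circ T^{kj}$. Concatenating $r$ and $r'$ according to a sign word that almost attains $\rho(G,kN)=0$ gives a good word for $(\Psi+\Psi')/2$. Hence the average of the $\Phi_r$ is attainable.

For $f\in C(X)$, a cylinder function $\varphi$ and $\eta>0$, let $O$ be the set of invariant measures $\nu$ on $\{\pm1\}^\Z$ such that $|\mathrm{Cov}(f,\varphi)|<\eta$ in every joining of $\nu$ with a $T$-invariant measure. It is open by compactness. Countably many such sets suffice for (b), so it remains to show that $O$ is dense.

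Periodic measures are dense, so let $\nu$ be carried by the orbit of a point $\omega$ of period $q$. We may assume that $\int\varphi\,d\nu=0$. For large $k$ put
\[
\Phi_r=\frac1k\sum_{n<k}\varphi(S^{n+r}\omega)\,f\circ T^n,\qquad0\le r<q.
\]
Their average is $0$, so some word $r$ satisfies $\frac1N\|\sum_{j<N}\Phi_{r_j}\circ T^{kj}\|<\eta/2$. Let $\omega'$ be the point of period $kN$ with $\omega'_{kj+n}=\omega_{n+r_j}$ for $0\le n<k$ and $0\le j<N$. Its orbit measure $\nu'$ tends to $\nu$ as $k\to\infty$. Conditioning any joining of $\nu'$ on the point $\omega'$ and averaging over a period gives $|\E(f\varphi)|\le\eta/2+O(1/k)$. Thus $\nu'\in O$ for large $k$.\done

\head{Lemma 3.2} Let $k\ge1$, $f\in C(X)$ and $h\ge0$. Suppose that every ergodic $\pm1$-valued process $e$ has an ergodic joining with some $(X,T^k,\mu_0)$ of entropy at least $kh$, in which $\E|f-e_0|\le\eps_0$. Then $(X,T)$ realizes every ergodic system $Y$ with $h(Y)<\max(h,h_0/k)$.

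\head{Proof} Replace $Y$ by an ergodic joining with the rotation of $\Z/k^2\Z$. Then $Y$ is the tower of height $k$ over an ergodic system $Y_0$ of entropy $kh(Y)$ that has the eigenvalue $\xi=e^{2\pi i/k}$. Apply Theorem 2.6 to $Y_0$, predicting $e_0$ by the sign of $f$. It shows that $Y_0$ is a factor of some ergodic $(X,T^k,\mu_0)$.

Let $d$ be the least positive integer with $T^d\mu_0=\mu_0$, so that $d\mid k$. Let $u$ be an eigenfunction of $T^k$ for $\xi$. Eigenvalues are simple, so $u\circ T^d=\zeta u$ with $\zeta^{k/d}=\xi$. The function $u^k$ is $T^k$-invariant, hence constant, and so $\zeta^k=1$. Therefore $\xi^d=1$, that is, $d=k$. The $T^k$-ergodic measures $T^j\mu_0$, $0\le j<k$, are thus mutually singular. With their average, $(X,T)$ is the tower of height $k$ over $(X,T^k,\mu_0)$, and it has $Y$ as a factor.\done

The \emph{$k$-spread} of a $\pm1$-valued process is the process obtained by inserting $k-1$ zeros between consecutive symbols and shifting by a uniformly random amount in $[0,k)$.

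\head{Lemma 3.3} Let $h\ge-1$. Suppose that every ergodic system of zero entropy is a factor of some ergodic $(X,T,\mu)$ with $h(\mu)>h$. Then for every $\eps>0$ there are $k\ge1$ and $f\in C(X)$ with the following property. The $k$-spread $\sigma$ of any ergodic $\pm1$-valued process has an ergodic joining with some $(X,T,\mu)$ such that
\[
h(\mu)\ge h,\qquad k\,\E|f-\sigma_0|\le\eps.
\]

\head{Proof} There are affine upper semicontinuous functions $0\le H_i\le i$ on the invariant measures with $\sup_iH_i(\mu)=h(\mu)$ (cf.\ \cite{Dow1}). Namely, take $(g_j)$ dense in $C(X,[0,1])$, and let $H_i(\mu)$ be the entropy of $(X\times[0,1],T\times\mathrm{id},\mu\times\mathrm{Leb})$ with respect to the partition generated by the sets $\{t\le g_j(x)\}$, $j\le i$. Semicontinuity holds because these sets have null boundaries for every $\mu$.

Let $(u_l,i_l)_{l\ge1}$ list all pairs consisting of a member of a countable dense subset of $C(X,[-1,1])$ and a positive integer. Let $f_l(x)$ be the expectation of $\Delta_l(e'_{[0,n_l)})$, where the $e_n'$ are independent signs with means $u_l(T^nx)$. This is a continuous function. For an invariant measure $\lambda$ on $X\times\{-1,0,1\}^\Z$ with first marginal $\mu$, put
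\[
V_l(\lambda)=H_{i_l}(\mu)-\frac{i_l+1}{\eps}\,n_l\int|f_l-\sigma_0|\,d\lambda.
\]
This function is affine and upper semicontinuous. If $V_l(\lambda)\ge h$, both required inequalities hold with $k=n_l$ and $f=f_l$.

We claim that for some $l$, the $n_l$-spread of every periodic orbit measure has a joining with $V_l\ge h$. Otherwise choose a counterexample for each $l$. There is a message in which $\sigma^l$ has the law of the $l$-th of these spreads: align all of them at $0$ and take an ergodic measure on the joint orbit closure. Its encoding $e$ has zero entropy, so it is a factor of some $(X,T,\mu)$ with $h(\mu)>h$. By Lemma 2.5 and Jensen's inequality, the induced joining $\lambda$ of $\mu$ and $\sigma^l$ satisfies
\[
V_l(\lambda)\ge H_{i_l}(\mu)-\frac{i_l+1}{\eps}\,C_0\|u_l-e_0\|_{L^1(\mu)}.
\]
Choosing first $i_l$ and then $u_l$ makes the right side greater than $h$, a contradiction.

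Periodic measures are dense, so by compactness and semicontinuity the claim extends to all processes. For an ergodic process, the joinings in question form a closed face of the simplex of invariant measures. Hence $V_l$ attains its maximum over them at an ergodic joining.\done

\head{Theorem 3.4} For a topological dynamical system $(X,T)$ the following are equivalent.
\begin{itemize}
\item[(i)] $(X,T)$ is a subsystem of a Bohr chaotic system that has no other invariant measures.
\item[(ii)] For every non-trivial bounded sequence $(a_n)$ there is $f\in C(X)$ with
\[
\limsup_{N\to\infty}\frac1N\Bigl\|\sum_{n<N}a_n\,f\circ T^n\Bigr\|>0.
\]
\item[(iii)] No non-trivial ergodic system is disjoint from all $T$-invariant measures.
\item[(iv)] $(X,T)$ realizes every ergodic system of zero entropy.
\item[(v)] $h_*(X,T)>0$.
\end{itemize}
If they hold, and in particular if $(X,T)$ is Bohr chaotic, then $(X,T)$ realizes every ergodic system of entropy less than $h_*$. For each $h>h_*$ it fails to realize some ergodic system of entropy $h$. If they do not hold, a generic invariant measure on $\{\pm1\}^\Z$ is disjoint from all $T$-invariant measures.

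\head{Proof} Assume first that $T$ is a homeomorphism.

Each of (i) and (ii) implies (iii), by the argument of \cite[Theorem 2.2]{Tal}. A non-trivial ergodic system has a non-constant $\pm1$-valued factor process. Take a generic point of this process and subtract the mean to get $(a_n)$. A limit of empirical measures along correlating orbits is a non-product joining, and it lifts to the whole system.

(iii)$\Rightarrow$(v). Ergodic measures are residual among the invariant measures on $\{\pm1\}^\Z$ \cite{Par}, so (iii) excludes Lemma 3.1(b). Hence (a) holds. By Lemma 3.2, all ergodic systems of entropy less than $h_0/k$ are realized, for some $k$. Applying this to products of zero entropy systems with Bernoulli shifts gives $h_*\ge h_0/k$. The same argument shows that Lemma 3.1(b) holds whenever (v) fails.

(v)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(ii). Apply Lemma 3.3 with $h=-1$ and $0<\eps<1$ to a periodic process, and condition on one point of its spread. For every $s\in\{\pm1\}^M$ we obtain $x$ with
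\[
\sum_{n<kM}|f(T^nx)-\sigma_n|\le\eps M,
\]
where $\sigma_{kj}=s_j$ and $\sigma_n=0$ for $k\nmid n$. Let $|a_n|\le1$ and let $I$ be an interval. Choose the residue class modulo $k$ on which $\sum_{n\in I}|a_n|$ is largest. Cover $I$ by an interval that starts in this class and has length $kM$, with $M\le|I|/k+2$. Taking $s$ to be the signs of $a$ on the class, we find a point $x_I$ with
\begin{equation}\label{corr}
\sum_{n\in I}a_nf(T^nx_I)\ge\frac1k\Bigl(\sum_{n\in I}|a_n|-\eps|I|\Bigr)-2.
\end{equation}
Choosing $\eps<\limsup\frac1N\sum_{n<N}|a_n|$ gives (ii).

(iv)$\Rightarrow$(i). We use orbits with rare jumps, as in \cite{AKLR}. Let $Q=\{0,1,4,9,\dots\}$. Let $Z_0\subseteq(X\times\{0,1\})^\Z$ consist of the sequences $(x_n,1_Q(n))_n$ with $x_n=Tx_{n-1}$ for all $n\notin Q$. Let $Z$ be the closure of $\bigcup_nS^nZ_0$. Call a place \emph{marked} if its second coordinate is $1$. The points of $Z$ without marks form a copy of $(X,T)$. In any point of $Z$, an interval of length $N$ has at most $\sqrt N+1$ marks, so this copy carries all invariant measures. Given a non-trivial bounded sequence, apply \eqref{corr} on each interval $[j^2,(j+1)^2)$. This produces a point of $Z_0$ that correlates with the sequence. So $Z$ is Bohr chaotic.

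Next let $0\le h<h_*$. Apply Lemma 3.3 with $\eps=\eps_0$, and condition the joining on $\sigma_0\ne0$. The result is an ergodic joining of the original process with a system $(X,T^k,\mu_0)$ of entropy $kh(\mu)\ge kh$, as required in Lemma 3.2. So all ergodic systems of entropy less than $h$ are realized. If $h>h_*$, some ergodic system of zero entropy is not a factor of any ergodic measure of entropy at least $h$. Its product with a Bernoulli shift of entropy $h$ is not realized.

Finally, if $T$ is not invertible, apply the lemmas to the inverse limit. This does not affect (iii)--(v) or $h_*$, and the implications from (i) and (ii) to (iii) did not use invertibility. In \eqref{corr} we may replace $f$ by a function of one coordinate at the cost of doubling $\eps$. So \eqref{corr} holds in $X$ itself. It gives (ii), and it gives (i) with one-sided sequences in the definition of $Z$.\done

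\head{Remark} Factors cannot be replaced by isomorphic copies, and $h_*$ cannot be replaced by the topological entropy. Let $X'$ be a uniquely ergodic model of a Bernoulli shift of entropy $1$. Its product with the full $2$-shift is Bohr chaotic and has no measure of entropy less than $1$. Its disjoint union with the full $2$-shift is Bohr chaotic, has topological entropy $1$, and has $h_*=\log2$.

\section{The Invariant Measures of Minimal Bohr Chaotic Systems}

Downarowicz \cite{Dow2} proved that every aperiodic zero-dimensional system has a minimal model with the same invariant measures. Section 5 shows that such a change of model can destroy Bohr chaos, so we need a construction that controls individual orbits. Like those of \cite{Wei,Tal}, it uses nested mixing shifts of finite type (SFTs).

\head{Lemma 4.1} Let $\Gamma$ be a non-empty subshift of a mixing SFT $\Sigma$. There is $u$ such that for every $L>3u$ the following SFT $\Sigma(L)\supseteq\Gamma$ is mixing. It consists of the points of $\Sigma$ in which every word of length $L$ has the form $ABC$, where $|B|\le u$ and $A,C$ are possibly empty words of $\Gamma$.

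\head{Proof} Choose $u$ so that $\Sigma$ is determined by its words of length $u$, and so that any left ray and any right ray of $\Sigma$ can be joined across a gap of length $u$.

Let $x\in\Sigma(L)$. In every interval of length $L$ there is a place $n$ at which a word of $\Gamma$ of length greater than $u$ ends. Let $V$ be the longest word of $\Gamma$, of length at most $L$, ending at $n$. Replace $x$ after $n$ by a continuation of $V$ in $\Gamma$. The new point lies in $\Sigma$, and we check that it lies in $\Sigma(L)$. Write the word of length $L$ ending at $n$ as $ABC$, so that $|C|\le|V|$. Any later word of length $L$ is a subword of $AB$ followed by a word of $\Gamma$, and this has the required form.

So every word of $\Sigma(L)$ occurs in a point ending with a ray of $\Gamma$, and symmetrically in a point beginning with one. Two such points can be cut at any places at least $L$ deep in these rays and joined across a gap of length $u$. The result lies in $\Sigma(L)$, which proves mixing.\done

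\head{Theorem 4.2} Let $T$ be a homeomorphism without periodic points of a zero-dimensional compact metric space $X$. Then $(X,T)$ has the same invariant measures as some minimal Bohr chaotic system if and only if $h_*(X,T)>0$.

\head{Proof} Necessity follows from Theorem 3.4. For sufficiency, take $Z\supseteq Z_0$ from its proof. The system $Z$ is zero-dimensional, has no periodic points, and has the same invariant measures as $X$. The set $Z_0$ is clopen, as it consists of the points marked at both $0$ and $1$, and its shifts are pairwise disjoint. Every non-trivial bounded sequence correlates with a point of $Z_0$.

For every $R$ there is a clopen set $U\supseteq S^RZ_0$ such that successive visits of any orbit to $U$ are between $2R$ and $4R$ apart. This is Krieger's marker construction. Cover $Z$ by finitely many clopen sets with no returns in fewer than $2R$ steps, starting with $S^RZ_0$. Add them to $U$ in turn, omitting the points that are fewer than $2R$ steps, in either direction, from the part already chosen. Note that points of $Z_0$ do not visit $U$ at times in $(-R,R)$.

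Let $P_1,P_2,\dots$ be refining finite clopen partitions of $Z$ with diameters tending to $0$. We construct mixing SFTs $\Sigma_i\subseteq(P_1\times\dots\times P_i)^\Z$, whose points are viewed as arrays with $i$ rows, and continuous equivariant maps $\pi_i:Z\to\Sigma_i$. Let $\Sigma_1=P_1^\Z$, and let $\pi_1(z)$ be the $P_1$-name of $z$.

At step $i$, choose a word $W_i$ of $\Sigma_i$ that contains all its words of length $i$. For large $\ell$, any interval of length $\ell$ in a point of $\Sigma_i$ can be rewritten by a local rule so as to contain $W_i$, without leaving $\Sigma_i$. Take $R=2^i\ell$ and $U$ as above. To obtain $\pi_{i+1}(z)$, rewrite $\pi_i(z)$ on $[n,n+\ell)$ whenever $S^nz\in U$, and add the $P_{i+1}$-name of $z$ as a new row.

Let $\Sigma_{i+1}$ be the SFT given by Lemma 4.1 for $\Gamma=\pi_{i+1}(Z)$ and $\Sigma=\Sigma_i\times P_{i+1}^\Z$. We take $L$ so large that:
\begin{itemize}
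\item[(1)] $W_i$ occurs in the first $i$ rows of every point of $\Sigma_{i+1}$, with bounded gaps;
\item[(2)] every invariant measure on $\Sigma_{i+1}$ is within $2^{-i}$ of an invariant measure on $\Gamma$, in total variation on words of length $i$.
\end{itemize}
Condition (1) can be met because $W_i$ occurs with bounded gaps in $\Gamma$. Condition (2) can be met by compactness, because a fixed word not in $\Gamma$ has frequency $O(1/L)$ in $\Sigma(L)$.

Let $M$ be the system of arrays whose first $i$ rows lie in $\Sigma_i$ for all $i$. It is minimal by (1).

Under any invariant measure on $Z$, step $i$ rewrites a given place with probability at most $2^{-i}$. So the invariant Borel set on which every place is rewritten only finitely often has full measure. On this set $\pi=\lim\pi_i$ is defined and takes values in $M$. It is injective, since for all large $i$ the entry of $\pi(z)$ in row $i$ at place $0$ is the atom of $P_i$ containing $z$. The same estimate shows that $\mu\mapsto\pi\mu$ is a uniform limit of continuous maps on each cylinder. Its image is therefore closed, and by (2) it is dense in the invariant measures of $M$. So $M$ has the same invariant measures as $Z$.

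Finally, let $|a_n|\le1$ be non-trivial. Choose $z\in Z_0$ and a locally constant $f$ with $|f|\le1$ and $c=\limsup\frac1N|\sum_{n<N}a_nf(S^nz)|>0$. For this $z$, step $i$ rewrites nothing in $(-R+\ell,R)$, and it rewrites at most $2^{-i}N$ places of $[0,N)$ for \emph{every} $N$. Thus $\pi(z)$ is defined, and its row $i$ differs from the $P_i$-name of $z$ in at most $2^{1-i}N$ places of $[0,N)$. For large $i$, $f$ is a function of $P_i$. Evaluating it on row $i$ gives a continuous function on $M$ whose correlation with $(a_n)$ along the orbit of $\pi(z)$ is at least $c-2^{2-i}>0$.\done

Applied to the product of a full shift and an odometer, this recovers \cite[Theorem 3.3]{Tal}.

\section{Universality Does Not Imply Bohr Chaos}

Downarowicz and Serafin \cite{DS} constructed subshifts of almost full entropy that are orthogonal to a prescribed sequence with zero mean on all arithmetic progressions. Here we keep all the invariant measures of the full shift $\Omega=\{-1,0,1\}^\Z$. The idea is that whenever a point correlates with our sequence at a large scale, we damp its entries near the origin. A point that does so at infinitely many scales becomes $0$.

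Let $K=\{0\}\cup\{\pm2^{-j}:j\ge0\}$. List the indicator functions of the clopen subsets of $K^\Z$, with repetitions, as $f_1,f_2,\dots$. We arrange that $f_i(x)$ depends only on $x_{[-i,i]}$ and does not distinguish entries of modulus at most $2^{-i}$ from $0$. These functions span a dense subspace of $C(K^\Z)$.

We make two constructions at once, one with $c_j=1$ and one with $c_j=j$. Starting from $D_0=0$, define
\[
M_j=D_{j-1}+j,\qquad N_j\ge100\cdot2^jj^4M_j\ \text{ a power of two},\qquad D_j=jc_jN_j.
\]
Let $\beta^j\in\{\pm1\}^{N_j}$ be the Rudin--Shapiro word, which satisfies $|\sum_n\beta_n^jz^n|\le\sqrt{2N_j}$ for $|z|=1$ \cite{Rud}. The interval $I_j=[D_j,D_j+jN_j)$ consists of $j$ \emph{pieces} of length $N_j$. Let $(\alpha_n)$ spell $c_j\beta^j$ on each piece of $I_j$ and vanish outside $\bigcup_jI_j$. This sequence is non-trivial, since $\sum_{n<2D_j}|\alpha_n|\ge D_j$.

For $\omega\in\Omega$ define $x^j\in K^\Z$ inductively, with $x^0=\omega$. Call $t\in\Z$ a \emph{$j$-alarm} if
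\[
\Bigl|\sum_{n<N_j}\beta_n^j\,f_i(S^{t+n}x^{j-1})\Bigr|>N_j/j\qquad\text{for some }i\le j.
\]
Let $E_j=E_j(\omega)$ be the union of the intervals $t-D_j-pN_j+[-M_j,M_j]$, over all $j$-alarms $t$ and $0\le p<j$. Put $x_n^j=2^{-j}\omega_n$ for $n\in E_j$, and $x_n^j=x_n^{j-1}$ otherwise. Both $E_j$ and $x^j$ are sliding block codes of $\omega$. Let $x(\omega)=\lim_jx^j$, and let $X\subseteq K^\Z$ be the closure of $\{x(\omega):\omega\in\Omega\}$.

By Parseval's identity, for each $i$ the squares of the sums above add up to at most $4N_j^2$ as $t$ ranges over an interval of length $N_j$. So such an interval contains at most $4j^3$ $j$-alarms. Consequently
\begin{equation}\label{sparse}
|E_j\cap I|\le 8j^4(2M_j+1)\le2^{-j}N_j\qquad\text{for every interval $I$ of length $N_j$}.
\end{equation}

\head{Lemma 5.1} $X$ has the same invariant measures as $\Omega$.

\head{Proof} Let $\Omega'$ be the set of $\omega$ for which every $n$ lies in only finitely many $E_j$. By \eqref{sparse} and the Borel--Cantelli lemma, it has full measure for every invariant measure. On $\Omega'$, the map $\omega\mapsto x(\omega)$ is inverted by taking signs. We must show that its image has full measure for every invariant measure on $X$. The image contains $0$. By recurrence, it suffices to consider $x\in X$ with non-zero entries arbitrarily far in both directions.

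Take $\omega^s\to\omega$ with $x(\omega^s)\to x$. Given $n$, choose $m<n<m'$ and $j_0>m'-m$ with $|x_m|,|x_{m'}|\ge2^{-j_0}$. For large $s$, neither $m$ nor $m'$ lies in any $E_j(\omega^s)$ with $j>j_0$. These sets are unions of intervals longer than $m'-m$, so they do not contain $n$ either. Passing to the limit, $n\notin E_j(\omega)$ for $j>j_0$, and $x_n=x^{j_0}(\omega)_n=x(\omega)_n$. So $\omega\in\Omega'$ and $x=x(\omega)$.\done

\head{Lemma 5.2} The sequence $(\alpha_n)$ is orthogonal to $X$.

\head{Proof} Fix $i$ and $x\in X$. As $D_j$ grows at least geometrically, it suffices to show that the sum of $\alpha_nf_i(S^nx)$ over any initial part of $I_j$ is $o(D_j)$. For $x=0$ this follows from $|\sum_n\beta_n^j|\le\sqrt{2N_j}$.

Otherwise, let $|x_m|=2^{-j_0}$ and $j>\max(i,j_0,|m|)$. Choose $\omega$ with $x(\omega)_m=x_m$ and $f_i(S^nx(\omega))=f_i(S^nx)$ for all $n\in I_j$. Then $m\notin E_j$, so no piece of $I_j$ starts with a $j$-alarm.

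The set $F=\bigcup_{j'>j}E_{j'}$ is a union of intervals longer than the $i$-neighborhood of $I_j$. So for all but at most four pieces, the $i$-neighborhood of the piece is either contained in $F$ or disjoint from it. In the first case $f_i(S^nx(\omega))$ is constant on the piece, which contributes at most $c_j\sqrt{2N_j}$. In the second case $x(\omega)$ differs there from $x^{j-1}$ only on $E_j$. By \eqref{sparse}, the piece then contributes at most $c_jN_j\bigl(1/j+(2i+1)2^{1-j}\bigr)$. Allowing for one incomplete piece, the whole sum has modulus at most $5c_jN_j+o(jc_jN_j)=o(D_j)$.\done

\head{Lemma 5.3} Let $G=\bigcup_j[D_j-N_j,\,D_j+(j+2)N_j]$. If $(a_n)$ is bounded and $(a_n1_{n\notin G})$ is non-trivial, then $(a_n)$ correlates with $X$.

\head{Proof} Assume that $|a_n|\le1$, and let $\delta=\limsup\frac1N\sum_{n<N,\,n\notin G}|a_n|$. Choose $J$ with $2^{-J}<\delta/k$, where $k=6J^2$. On some residue class modulo $k$, the corresponding upper limit is at least $\delta/k$. Let $\omega_n=\mathrm{sgn}(a_n)$ for $n\ge0$ in this class and outside $G$, and let $\omega_n=0$ otherwise.

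For $j\le J$ there are no $j$-alarms. Indeed, in a sum defining an alarm, $f_i$ takes the value $f_i(0)$ except in at most $(2j+1)(N_j/k+1)$ terms. So the sum has modulus at most $N_j/(2j)+3j+\sqrt{2N_j}\le N_j/j$.

For every $j$, the set $E_j$ misses $[0,N_j)$. Indeed, a point of $E_j\cap[0,N_j)$ would come from an alarm in $[D_j-M_j,\,D_j+jN_j+M_j]$. The sums at such places read only entries in $G$, and these vanish, so there is no alarm there. By \eqref{sparse}, $|E_j\cap[0,N)|\le2^{-j}N$ for all $N$. Hence
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}a_n\,x(\omega)_n\ge\delta/k-2^{-J}>0.\qquad\blacksquare
\]

\head{Theorem 5.4} There are zero-dimensional invertible systems $X_1$ and $X_2$, both having the same invariant measures as the full $3$-shift, such that:
\begin{itemize}
\item[(a)] $X_1$ is not Bohr chaotic, although every bounded sequence with $\liminf\frac1N\sum_{n<N}|a_n|>0$ correlates with it;
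\item[(b)] $X_2$ is Bohr chaotic, although a non-trivial unbounded sequence is orthogonal to it.
\end{itemize}

\head{Proof} For $X_1$ take $c_j=1$. Then $(\alpha_n)$ is bounded, and $G$ has lower density $0$, since $|G\cap[0,N_j)|=O(D_{j-1})=o(N_j)$. For $X_2$ take $c_j=j$. Then $G$ has density $0$. In both cases Lemmas 5.1--5.3 give the result.\done

By Krieger's generator theorem, every ergodic system of entropy less than $h_{\mathrm{top}}(X_1)=\log3$ is isomorphic to an invariant measure on $X_1$. So universality does not imply Bohr chaos. A non-trivial bounded sequence that is generic for a measure satisfies the condition in (a), so such sequences do not detect Bohr chaos. By \cite[Lemma 2.1]{Tal}, it also follows that $X_1$ satisfies the conclusion of \cite[Theorem 2.2]{Tal}, whose converse is therefore false. Finally, $X_2$ shows that allowing unbounded sequences gives a strictly stronger notion.

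\head{Remark} Replacing all entries of modulus less than $1$ by $0$ maps $X_1$ and $X_2$ onto subshifts on three symbols. These still satisfy (a) and (b) respectively, since orthogonality passes to factors and the estimate in Lemma 5.3 uses only undamped entries.

\end{document}
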